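\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\m}{\Lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\sGP}{\underline{\mathcal{GP}}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\bA}{\mathbb A}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\begin{document}

\title[Gorenstein-projective modules over tensor products]
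{The representation type of Gorenstein-projective modules over tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be finite-dimensional algebras over an algebraically closed field, with $A$ Gorenstein of infinite global dimension and $B$ connected and not simple. We attach a Coxeter number $g\in\{2,3,\dots,\infty\}$ to the singularity category of $A$, and a Coxeter number $h\in\{3,4,\dots,\infty\}$ to the derived category of $B$. For $g\ge3$ we prove that the category of Gorenstein-projective $A\otimes B$-modules is finite, tame or wild according as $1/g+1/h$ is greater than, equal to or less than $1/2$. No condition is put on the quiver or the relations of $B$, or on the characteristic. The criterion for finite type also holds for $g=2$, and it extends to every algebra $A$ having a non-projective Gorenstein-projective module. In particular we obtain the representation type of the monomorphism categories ${\rm mon}(Q,I,A)$ over all self-injective algebras $A$ whose stable category is not semisimple.
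\end{abstract}
\maketitle

\section{\bf Introduction and preliminaries}

\subsection{}
Luo and Zhang \cite{LZ} described the Gorenstein-projective modules over $A\otimes kQ/I$, for an acyclic quiver $Q$ and a monomial ideal $I$, by means of monic representations. For self-injective $A$ these modules form the monomorphism category ${\rm mon}(Q,I,A)$. The purpose of such a description is to construct all Gorenstein-projective modules. One would therefore like to know for which pairs of algebras the indecomposable ones can be listed.

This question goes back to Birkhoff \cite{Bi}; see \cite{Kv} for a survey. Most answers concern a uniserial algebra $A$. For $A=k[x]/\langle x^n\rangle$, the type of the category of chains of submodules is due to Plahotnik and Simson (\cite{Si}, with a correction in \cite{Kv}). Ringel and Schmidmeier \cite{RS} classified the submodule embeddings for $n\le6$, and Ringel and Zhang \cite{RZ} treated $n=2$ for all acyclic quivers. Lu \cite{Lu} studied $k[x]/\langle x^n\rangle\otimes B$ for $B$ of finite global dimension and determined the cases of finite type. Hafezi and Mahdavi \cite{HM} determined the submodule categories of finite type over representation-finite self-injective algebras in characteristic different from $2$. Related results for hereditary $A$ are in \cite{BBOS}.

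\subsection{}
Here both algebras vary. Theorem \ref{main} shows that the answer depends only on two numbers $g=g(A)$ and $h=h(B)$, defined in 1.5. If $A$ is Gorenstein and $g\ge 3$, it says that the Gorenstein-projective $A\otimes B$-modules are of
$$\text{finite type if }\ \frac1g+\frac1h>\frac12,\qquad
\text{tame type if }\ \frac1g+\frac1h=\frac12,\qquad
\text{wild type if }\ \frac1g+\frac1h<\frac12.$$
The algebra $B$ is arbitrary: it may have oriented cycles and infinite global dimension. The algebra $A$ need not be graded or standard. Instead of being Gorenstein it only has to satisfy the condition (F) of 1.3, and the criterion for finite type does not assume (F).

One case is not completely decided. If $g=2$, which means that the stable category is semisimple, and $h=\infty$, we prove that the type is infinite, and that it is wild when $B$ is derived wild. We do not prove that it is tame when $B$ is derived tame.

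In Section 2 we determine the type of the representations of a quiver over the stable category $\cS$ of $A$. The point is that wildness is already visible in $\cS/\rad^3$, which is always graded, and that there it is detected by a computation with Perron--Frobenius vectors. In Section 3 we realize such representations by Gorenstein-projective modules. In Section 4 we show that every $B$ is either derived equivalent to a Dynkin quiver or contains one of two configurations to which Section 3 applies.

Several ideas are borrowed. For path algebras, the passage to representations over a stable category is due to Gao, K\"ulshammer, Kvamme and Psaroudakis \cite{GKKP}. The comparison with mesh categories follows Riedtmann \cite{Ri} and Amiot \cite{Am}. Lemma \ref{dense} adapts an argument of Dowbor and Skowro\'nski \cite{DS}. For two quivers of type $\bA$, the number $1/g+1/h-1/2$ is the Euler characteristic occurring in the work of Kussin, Lenzing and Meltzer \cite{KLM}, whose derived equivalences we use.

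\subsection{}
The field $k$ is algebraically closed and $\otimes=\otimes_k$. The algebras $A$ and $B$ are basic and finite-dimensional, and $\m:=A\otimes B$. Modules are finitely generated left modules unless stated otherwise. We write $\per B$ for the category of perfect complexes, and $\Hom^*(X,Y):=\bigoplus_i\Hom(X,Y[i])$.

Let $\GP(A)$ be the category of Gorenstein-projective $A$-modules. Its stable category
$$\cS:=\sGP(A)$$
is Hom-finite, Krull--Schmidt and triangulated, and it is a thick subcategory of $D_{sg}(A)=D^b(A)/\per A$ \cite{Bu}. The algebra $A$ is {\it CM-free} if $\cS=0$, and {\it CM-finite} if $\cS$ has finitely many indecomposables. Consider the condition
\begin{itemize}
\item[(F)] $\GP(A)$ is functorially finite in $A$-mod.
\end{itemize}
It holds if $A$ is CM-finite, and if $A$ is Gorenstein \cite{AR}. It implies that $\cS$ has Auslander--Reiten triangles \cite[Theorem 2.4]{AS}.

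Let $R$ denote $k\langle x,y\rangle$ or an algebra $k[t,p(t)^{-1}]$. A {\it family} in $\GP(\m)$ is a $\m$-$R$-bimodule $M$, free of finite rank over $R$, such that $M\otimes_RV\in\GP(\m)$ for all finite-dimensional $V$. We compare modules up to projective summands. Thus $\m$ is {\it CM-wild} if for some family over $k\langle x,y\rangle$ the functor $M\otimes_R-$ to $\sGP(\m)$ preserves indecomposability and non-isomorphy. It is {\it CM-tame} if it is not CM-finite and, for each $d$, there are finitely many families over algebras $k[t,p(t)^{-1}]$ such that every indecomposable Gorenstein-projective module of dimension at most $d$ is stably isomorphic to some $M\otimes_RV$ with $\dim V=1$. The usual dimension count shows that the three types exclude each other.

\subsection{}
Let $\Theta$ be a finite quiver and $\cC$ a Hom-finite Krull--Schmidt $k$-category. The category $\rep(\Theta,\cC)$ has as objects the systems $(U_v,f_a)$ with $U_v\in\cC$ and $f_a:U_{s(a)}\to U_{e(a)}$. A family over $R$ consists of objects $U_v$ and elements $f_a\in\Hom(U_{s(a)},U_{e(a)})\otimes R$. It assigns to $V$ a representation on the objects $U_v\otimes V$. Wild families are defined as above.

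Suppose that $\cC$ has finitely many indecomposables. Then $\rep(\Theta,\cC)$ is a bimodule problem, and {\it Drozd's theorem} \cite{Dr,CB1,CB2} says that exactly one of the following holds: it is wild; or for each $U=(U_v)$ the indecomposable representations on $U$ lie in finitely many one-parameter families. The {\it Tits form} is
$$q(U):=\sum_v\dim\End(U_v)-\sum_a\dim\Hom(U_{s(a)},U_{e(a)}).$$
We regard it as a real quadratic form in the multiplicities of the indecomposable summands of the $U_v$.

\subsection{}
For a connected graph $\Delta$, let $h(\Delta)$ be $n+1$, $2n-2$, $12$, $18$, $30$ if $\Delta$ is $\bA_n$, $\bD_n$, $\bE_6$, $\bE_7$, $\bE_8$ respectively, and $\infty$ otherwise. The adjacency matrix of a Dynkin graph has spectral radius $2\cos(\pi/h(\Delta))$. For every other finite connected graph the spectral radius is at least $2$.

Put $h(B):=h(\Delta)$ if $B$ is derived equivalent to a Dynkin quiver with graph $\Delta$, and $h(B):=\infty$ otherwise. If $B$ is connected and $B\ne k$, then $h(B)\ge3$.

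Suppose that $A$ satisfies (F) and is not CM-free. For indecomposable $X,Y\in\cS$ put $a(X,Y):=\dim\rad(X,Y)/\rad^2(X,Y)$. The {\it separated graph} of $\cS$ has vertices $(X,0)$ and $(X,1)$ for all indecomposable $X$, and $a(X,Y)$ edges between $(X,0)$ and $(Y,1)$. Put
$$g(A):=\sup\{h(\Delta)\mid \Delta\text{ is a component of the separated graph of }\cS\}.$$
For example, $g(k[x]/\langle x^n\rangle)=n$. For a connected representation-finite self-injective algebra, $g(A)$ is the Coxeter number of its tree class.

\section{\bf Representations over the stable category}

In this section $A$ satisfies (F) and is not CM-free, and $g=g(A)$. A quiver is {\it bipartite} if each vertex is a source or a sink.

\begin{thm}\label{dynkin}
Let $\Theta$ be a bipartite Dynkin quiver with Coxeter number $h\ge3$.

$(1)$ If $1/g+1/h<1/2$, then $\rep(\Theta,\cS)$ is wild.

$(2)$ If $1/g+1/h\ge1/2$, then $A$ is CM-finite and $\rep(\Theta,\cS)$ is not wild. It has finitely many indecomposables if and only if the inequality is strict.
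\end{thm}

The proof needs some preparation.

\begin{lem}\label{transfer}
$(1)$ Let $\cC'$ be a factor category of $\cC$. Every indecomposable of $\rep(\Theta,\cC')$ lifts to an indecomposable of $\rep(\Theta,\cC)$, and every wild family lifts to a wild family.

$(2)$ Let $\pi$ be a $k$-linear functor between Hom-finite Krull--Schmidt categories, and $\sigma$ an automorphism of its source with $\pi\sigma\cong\pi$. Suppose that $\pi$ induces bijections
$$\bigoplus_{j\in\Z}\Hom(M,\sigma^jN)\longrightarrow\Hom(\pi M,\pi N).$$
If $M$ and $N$ are indecomposable, then $\pi M$ is indecomposable, and $\pi M\cong\pi N$ implies $M\cong\sigma^jN$ for some $j$.
\end{lem}

\begin{proof}
(1) Lift the objects so that none of their non-zero summands vanishes in $\cC'$, and lift the maps arbitrarily. An isomorphism or a non-trivial decomposition of the lifts induces one over $\cC'$.

(2) The algebra $\End(\pi M)$ is finite-dimensional and $\Z$-graded, with local degree zero part. Hence it is local \cite{GG}. If $u=\sum u_j$ and $v=\sum v_j$ are mutually inverse, then $1_M=\sum v_{-j}u_j$, and one of these summands is invertible.
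\end{proof}

Call $\cC$ {\it graded} if it is isomorphic to the category $\gr\cC$ with morphism spaces $\bigoplus_j\Hom_j$, where $\Hom_j=\rad^j/\rad^{j+1}$. The {\it cover} $\widetilde\cC$ of a graded category has indecomposables $(X,j)$, $j\in\Z$, and
$$\Hom((X,i),(Y,j))=\Hom_{j-i}(X,Y).$$
We say that $(X,j)$ lies in {\it layer} $j$. Forgetting the layers gives $\pi:\rep(\Theta,\widetilde\cC)\to\rep(\Theta,\cC)$. Decomposing morphisms into homogeneous parts shows that Lemma \ref{transfer}(2) applies, with $\sigma$ the shift of layers.

\begin{lem}\label{dense}
Let $\cC$ be graded with finitely many indecomposables. Suppose that each indecomposable of $\rep(\Theta,\widetilde\cC)$ lies in at most $w$ consecutive layers. Then every indecomposable $M\in\rep(\Theta,\cC)$ is of the form $\pi N$.
\end{lem}

\begin{proof}
Choose $l$ with $\Hom_j=0$ for $j>l$. Define $M'\in\rep(\Theta,\widetilde\cC)$ by $M'_v=\bigoplus_{|j|\le w+l}(M_v,j)$, the component of $M'_a$ from layer $i$ to layer $j$ being the part of $M_a$ of degree $j-i$. Let $N$ be an indecomposable summand of $M'$ meeting layer $0$, with maps $u:N\to M'$ and $v:M'\to N$ such that $vu=1$.

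Since $N$ lies in the layers $|j|\le w$, for all vertices $b,c$ we have
$$\Hom(N_b,M'_c)=\Hom(\pi N_b,M_c),\qquad \Hom(M'_c,N_b)=\Hom(M_c,\pi N_b).$$
These identifications respect composition with the structural maps, because a composite between two layers only passes through intermediate layers. So $u$ and $v$ give morphisms $\pi N\to M\to\pi N$. The degree zero part of their composite is $vu=1$. The other homogeneous parts are nilpotent, so they lie in the radical of the local algebra $\End(\pi N)$. Thus $\pi N$ is a summand of $M$.
\end{proof}

The category $\cS/\rad^3$ is graded. Indeed, a choice of irreducible maps presents it as a path category modulo an ideal which contains all paths of length $3$ and lies in the span of the paths of length at least $2$. Such an ideal is homogeneous.

\begin{lem}\label{tits}
Let $\cC'$ be a factor category of a full subcategory of the cover of $\cS/\rad^3$, with finitely many indecomposables. Let $q$ be the Tits form of $\rep(\Theta,\cC')$, and let $x\ne0$ be a non-negative real vector. If $q(x)\le0$, then $\rep(\Theta,\cS)$ has infinitely many indecomposables. If $q(x)<0$, it is wild.
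\end{lem}

\begin{proof}
If $q$ takes a negative value on the non-negative cone, it does so at an integral point $U$. The number of parameters of the representations on $U^n$ is then at least $-n^2q(U)$. For a problem which is not wild this number grows at most linearly in $n$, by Drozd's theorem. So $\rep(\Theta,\cC')$ is wild.

Otherwise $q(x)=0$, and $x$ is a critical point of the restriction of $q$ to the support of $x$. This is a rational linear condition, so $q(U)=0$ for some integral $U\ne0$ in the cone. Scalars act trivially on the representations on $U$, so no orbit is dense. Hence $\rep(\Theta,\cC')$ has infinitely many indecomposables.

Now use Lemma \ref{transfer} to lift to the cover, to push down to $\cS/\rad^3$, and to lift to $\cS$. Our representations lie in finitely many layers, so pushing down is finite-to-one on them. It is injective on the indecomposable members of a wild family, since these all occupy the same layers.
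\end{proof}

Let $\tau Z\xrightarrow{u}E\xrightarrow{v}Z\to\tau Z[1]$ be an Auslander--Reiten triangle in $\cS$. An indecomposable $Y$ occurs in $E$ with multiplicity $a(Y,Z)=a(\tau Z,Y)$ \cite[I.4]{Ha}. We have $\rad^{j+1}(-,Z)=v\circ\rad^j(-,E)$, and the maps killed by $v$ are those factoring through $u$. Hence for indecomposable $X$ there is an exact sequence in $\gr\cS$
\begin{equation}\label{mesh}
\Hom_0(X,\tau Z)\longrightarrow\Hom_1(X,E)\longrightarrow\Hom_2(X,Z)\longrightarrow0.
\end{equation}

\begin{lem}\label{cover}
Suppose $g<\infty$, and put $\cG:=\gr\cS$. Then $\widetilde\cG$ is a factor category of $\bigoplus_\Delta D^b(k\Delta)$, with the same indecomposables, where $\Delta$ runs through the components of the separated graph. Moreover $\rad^{g-1}=0$ in $\cS$, and $A$ is CM-finite.
\end{lem}

\begin{proof}
The quiver of $\widetilde\cG$ is a stable translation quiver with translation $(X,j)\mapsto(\tau X,j-2)$. Each orbit meets the union of the layers $0$ and $1$ exactly once. So this quiver is the disjoint union of the $\Z\Delta$, with $\Delta$ oriented from layer $0$ to layer $1$. It has no multiple arrows.

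For an arrow $b:(Y,j-1)\to(Z,j)$ let $b'$ be the arrow $(\tau Z,j-2)\to(Y,j-1)$. By \eqref{mesh} there is a relation $\sum_bc_b\,bb'=0$ at each vertex, with all $c_b\ne0$. The orbits of $b\mapsto b'$ are infinite, so we can recursively choose scalars $\lambda_b$ with $\lambda_b\lambda_{b'}=c_b$. The morphisms $\lambda_bb$ satisfy the mesh relations. The mesh category of $\Z\Delta$ is the category of indecomposables of $D^b(k\Delta)$ \cite[I.5.6]{Ha}, which proves the first assertion.

Paths of length $h(\Delta)-1$ vanish in this mesh category. Hence $\rad^{g-1}=\rad^g$ in $\cS$. Iterating right almost split maps gives $\rho:E'\to Z$ with $\rad^{g-1}(-,Z)=\rho\circ\Hom(-,E')$. As $\rho\in\rad^g$, we have $\rho=\rho r$ with $r\in\rad\End(E')$. Thus $\rho=0$.

It follows that each $\Hom_\cS(-,G)$ is non-zero on only finitely many indecomposables. Let $G\to A/\rad A$ be a right $\GP(A)$-approximation. A non-zero map from an indecomposable non-projective $X\in\GP(A)$ to a simple module does not factor through a projective module, for otherwise $X$ would map onto the projective cover. So $\Hom_\cS(X,G)\ne0$ for all such $X$, and $A$ is CM-finite.
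\end{proof}

In particular, $g=2$ if and only if $\cS$ is semisimple.

\begin{proof}[\bf Proof of Theorem \ref{dynkin}]
{\bf Claim 1:} {\it If $1/g+1/h\le1/2$, then $\rep(\Theta,\cS)$ has infinitely many indecomposables, and it is wild if the inequality is strict.}

Here $g\ge3$. Choose a finite connected full subgraph $\Delta$ of the separated graph, with spectral radius $\beta$, as follows. If $g\le6$, take a component with $h(\Delta)=g$, so that $\beta=2\cos(\pi/g)$. If $g\ge7$, take one with $h(\Delta)\ge7$, so that $\beta^2>3$.

Let $(X_i,0)$ and $(Y_j,1)$ be the vertices of $\Delta$, and put $N:=(a(X_i,Y_j))$. By the Perron--Frobenius theorem there are positive unit vectors $\xi,\eta$ with $N\eta=\beta\xi$ and $N^T\xi=\beta\eta$. In the cover of $\cS/\rad^3$ consider the formal sums
$$L_0:=\sum_i\xi_i(X_i,0),\qquad L_1:=\sum_j\eta_j(Y_j,1),\qquad L_2:=\sum_i\xi_i(\tau^{-1}X_i,2).$$
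Let $\langle-,-\rangle$ be the bilinear extension of $\dim\Hom$. Then $\langle L_r,L_s\rangle=0$ for $r>s$, and
$$\langle L_r,L_r\rangle=1,\qquad\langle L_0,L_1\rangle=\langle L_1,L_2\rangle=\beta,\qquad
\langle L_0,L_2\rangle\ge|N^T\xi|^2-1=\beta^2-1,$$
where the inequality follows from \eqref{mesh}.

Let $\alpha=2\cos(\pi/h)\ge1$ be the spectral radius of $\Theta$. Let $(\mu_s)$ and $(\nu_t)$ be the corresponding positive unit vectors, indexed by the sources and the sinks of $\Theta$. Given a non-negative combination $W$ of the $L_r$, place $\mu_sL_0$ at each source $s$ and $\nu_tW$ at each sink $t$. The Tits form takes the value
$$q=1+\langle W,W\rangle-\alpha\langle L_0,W\rangle .$$

If $g\ge7$, take $W=L_2$. Then $q\le2-\alpha(\beta^2-1)<0$.

If $g=3$, then $\beta=1$, and $W=\frac\alpha3(L_0+L_1)$ gives $q=1-\alpha^2/3$.

If $4\le g\le6$, then $2\le\beta^2\le3$, and we take $W=bL_1+cL_2$ with
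$$b=\frac{\alpha\beta(3-\beta^2)}{4-\beta^2}\ge0,\qquad c=\frac{\alpha(\beta^2-2)}{4-\beta^2}\ge0.$$
Then
$$q\le1+b^2+c^2+\beta bc-\alpha\big(\beta b+(\beta^2-1)c\big)=1-\frac{\alpha^2}{4-\beta^2}.$$

So for $3\le g\le6$ we have $q\le1-\cos^2(\pi/h)/\sin^2(\pi/g)$. The right hand side has the sign of $1/g+1/h-1/2$. Claim 1 now follows from Lemma \ref{tits}.

\medskip
From now on assume $1/g+1/h\ge1/2$. Then $g\le6$, and Lemma \ref{cover} applies. In particular $A$ is CM-finite.

\medskip
{\bf Claim 2:} {\it The problem $\rep(\Theta,\cG)$ is not wild, and it has finitely many indecomposables if $1/g+1/h>1/2$.}

Let $\Delta$ be a component of the separated graph, and put $H:=k\Delta\otimes k\Theta$. Either $\Delta=\bA_1$, or the unordered pair of graphs $\{\Delta,\Theta\}$ occurs in the following table.
$$\begin{array}{c|c|c|c|c|c}
\bA_2,\bA_2&\bA_2,\bA_3&\bA_2,\bA_4&\bA_2,\bA_5&\bA_3,\bA_3&\bA_2,\bD_4\\ \hline
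\bD_4&\bE_6&\bE_8&(2,3,6)&(2,4,4)&(3,3,3)
\end{array}$$
We have $D^b(H)\simeq D^b(\cH)$ with $\cH$ hereditary. In the first three columns $\cH$ is the module category of the indicated Dynkin quiver. In the last three it is the category of coherent sheaves on the weighted projective line of the indicated tubular type. See \cite{KLM}; for the last column, use the first one to replace $\bD_4$ by $k\bA_2\otimes k\bA_2$. The tubular cases occur only if $1/g+1/h=1/2$.

Choose a tilting object $\bigoplus T_v$ of $D^b(k\Theta)$ such that the radical maps between its summands have the arrows $T_s\to T_t$ of $\Theta$ as a basis. A representation $U\in\rep(\Theta,D^b(k\Delta))$ is the same as a map $\bigoplus_sU_s\otimes T_s\to\bigoplus_tU_t\otimes T_t$ in $D^b(H)$. Let $Z$ be its cone. By the elementary Lemma \ref{cone} below, $U\mapsto Z$ preserves indecomposability and non-isomorphy. By the same lemma, $\Hom(X\otimes T_t,Z)\ne0$ for each indecomposable summand $X$ of $U_t$, and $\Hom(Z,X\otimes T_s[1])\ne0$ for each indecomposable summand $X$ of $U_s$.

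Let $U$ be indecomposable, with $Z\in\cH[n]$. Then the indecomposable objects $X\otimes T_v$ just considered lie in $\cH[n-1]$ or in $\cH[n]$. Up to shift, $D^b(k\Delta)$ has finitely many indecomposables. So all the $X$ belong to $\Sigma[n]$, for one finite set $\Sigma$ independent of $U$. The shift moves all layers by the same amount. Hence $U$ lies in a bounded number of consecutive layers.

Consider now the representations lying in a fixed finite set of layers. For these, $n$ is bounded. So in the Dynkin cases there are finitely many indecomposables. In the tubular cases the problem is not wild. Otherwise, taking cones would give a two-parameter algebraic family of pairwise non-isomorphic indecomposables in $D^b(H)$, whereas an algebra derived equivalent to a tubular algebra is derived tame \cite{HR,GK}.

By Lemmas \ref{cover} and \ref{transfer}(1), these conclusions pass to $\rep(\Theta,\widetilde\cG)$. By Lemma \ref{dense}, all indecomposables of $\rep(\Theta,\cG)$ come from one finite set of layers. This proves Claim 2.

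\medskip
It remains to replace $\cG$ by $\cS$. If $g\le4$, then $\rad^3=0$ by Lemma \ref{cover}, so $\cS\cong\cG$. If $g\ge5$, then $h=3$ and $\Theta=\bA_2$. Write $\cS$ as the category of projective modules over a basic algebra $\Gamma$. Then $\cG$ is the category of projective modules over $\gr\Gamma$. Taking cokernels shows that $\rep(\bA_2,\cS)$ and $\rep(\bA_2,\cG)$ have the representation types of $\Gamma$ and $\gr\Gamma$ respectively \cite{CB1}. Now $\gr\Gamma$ is a degeneration of $\Gamma$. An algebra with a representation-finite degeneration is representation-finite \cite{Ga}, and an algebra with a non-wild degeneration is not wild \cite{Ge}. So Claim 2 holds for $\cS$, and together with Claim 1 this proves the theorem.
\end{proof}

We also need cycles. Let $\Theta$ be the Kronecker quiver or an oriented cycle, possibly a loop, with an integer weight $n(a)$ on each arrow. A {\it weighted representation} over $\cS$ has maps $U_{s(a)}\to U_{e(a)}[n(a)]$. The universal cover $\widetilde\Theta$ is an infinite line, on which the weights can be removed by shifting the objects. So summing over the fibres defines a push-down functor $\pi$ from the finitely supported representations of $\widetilde\Theta$ over $\cS$ to the weighted representations of $\Theta$.

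\begin{prop}\label{cycle}
The image of $\pi$ contains infinitely many indecomposables. If $g\ge3$, there is a family of representations of $\widetilde\Theta$ whose push-down is a wild family.
\end{prop}

\begin{proof}
Lemma \ref{transfer}(2) applies, with $\sigma$ a generator of the deck group. For indecomposable $X\in\cS$, the representations having $X$ on an interval and identity maps give infinitely many indecomposables. For the second assertion it suffices to find a wild family on an interval of $\widetilde\Theta$, since its non-zero members all have the same support.

For the Kronecker quiver, $\widetilde\Theta$ contains a bipartite $\bA_6$, and Theorem \ref{dynkin}(1) applies.

For an oriented cycle, $\widetilde\Theta$ is linearly oriented. Choose $X,Y$ with $a(X,Y)\ne0$. In the cover of $\cS/\rad^3$ take the full subcategory on $(X,0)$ and $(Y,1)$, and pass to a factor category in which $\Hom((X,0),(Y,1))=k$. For multiplicities $(x_i,y_i)$ at the vertex $i\in\Z$, the Tits form is
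\begin{align*}
q&=\sum_i(x_i^2+y_i^2+x_iy_i)-\sum_i(x_ix_{i+1}+y_iy_{i+1}+x_iy_{i+1})\\
&=\frac12\sum_i\big((x_{i+1}-x_i)^2+(y_{i+1}-y_i)^2\big)-\sum_ix_i(y_{i+1}-y_i).
\end{align*}
Let $(x_i,y_i)$ move in twelve unit steps from $(0,0)$ through $(3,0)$, $(3,3)$ and $(0,3)$ back to $(0,0)$. Then $q=6-9<0$, and Lemma \ref{tits} applies.
\end{proof}

\section{\bf Realization by Gorenstein-projective modules}

We keep the assumptions on $A$. If $X\in\GP(A)$, then $X\otimes B\in\GP(\m)$. So the tensor product gives a bifunctor $\cS\times\per B\to\sGP(\m)$, exact in each variable. The natural map
\begin{equation}\label{kunneth}
\bigoplus_i\Hom_\cS(X,Y[i])\otimes\Hom(P,P'[-i])\longrightarrow\Hom_{\sGP(\m)}(X\otimes P,Y\otimes P')
\end{equation}
is bijective. For shifts of $B$ this is the equality $\underline{\Hom}_\m(X\otimes B,Y\otimes B)=\underline{\Hom}_A(X,Y)\otimes B$, and the general case follows from the five lemma.

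\begin{lem}\label{cone}
Let $\cU$ and $\cV$ be thick subcategories of a Krull--Schmidt triangulated category, with $\Hom(\cV,\cU)=0$. For $f:U\to V$ with $U\in\cU$ and $V\in\cV$, let $Z_f$ be the cone of $f$. The objects $Z_f$ form the thick subcategory generated by $\cU$ and $\cV$. We have $Z_f\cong Z_{f'}$ if and only if $f\cong f'$, and $Z_f$ is indecomposable if and only if $f$ is. Moreover, for $U'\in\cU$ and $V'\in\cV$,
$$\Hom(V',Z_f)\cong\Hom(V',V),\qquad\Hom(Z_f,U'[1])\cong\Hom(U,U').$$
\end{lem}

\begin{proof}
The first assertion is the standard description of a semiorthogonal decomposition. The formulas follow from the triangle $U\to V\to Z_f\to U[1]$. Since $\Hom(\cV,\cU)=0$, every morphism $Z_f\to Z_{f'}$ extends uniquely to a morphism of these triangles. Thus $Z_f\mapsto f$ is an additive functor which kills no non-zero object. Conversely, an isomorphism or a decomposition of maps gives one of their cones.
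\end{proof}

The next lemma turns complexes depending on parameters into families.

\begin{lem}\label{family}
Let $Z$ be a bounded complex of $\m$-$R$-bimodules with terms $G_j\otimes R$, where $G_j\in\GP(\m)$. There are a family $M$ and an integer $n$ such that $M\otimes_RV\cong(Z\otimes_RV)[n]$ in $D_{sg}(\m)$ for all finite-dimensional $V$. If $Z$ lies in degrees $-1$ and $0$, one can take $n=0$.
\end{lem}

\begin{proof}
Choose a bounded above resolution $F\to Z$ by finitely generated free bimodules. Take $n$ below the degrees of $Z$, and put $M:=\operatorname{Coker}(F^{n-1}\to F^n)$. Over $R$ the map $F\to Z$ is a homotopy equivalence. So $M$ is finitely generated projective, hence free, over $R$, and $F\otimes_RV$ resolves $Z\otimes_RV$. As $\GP(\m)$ is resolving, $M\otimes_RV$ is Gorenstein-projective, and it is isomorphic to $(Z\otimes_RV)[n]$ in $D_{sg}(\m)$.

In the two-term case, embed $G_{-1}$ in a projective module $P$ with Gorenstein-projective cokernel, and take for $M$ the cokernel of $G_{-1}\otimes R\to(P\oplus G_0)\otimes R$.
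\end{proof}

\begin{prop}\label{realdynkin}
Let $B\ne k$ be derived equivalent to a Dynkin quiver, and let $\Theta$ be a bipartite quiver with the same graph. Then the indecomposables of $\sGP(\m)$ correspond bijectively to those of $\rep(\Theta,\cS)$. If $\rep(\Theta,\cS)$ is wild, then $\m$ is CM-wild. If $A$ is CM-finite and $\rep(\Theta,\cS)$ is not wild, then $\m$ is CM-finite or CM-tame.
\end{prop}

\begin{proof}
The derived category of a Dynkin quiver has no cycles of non-zero non-isomorphisms between indecomposables. Hence the quiver of $B$ is acyclic.

For any $B$ with acyclic quiver, each $Z\in\GP(\m)$ has a filtration with factors $X\otimes P$, where $X\in\GP(A)$ and $P$ is projective. To see this, write $B=\left(\begin{smallmatrix}B'&N\\0&k\end{smallmatrix}\right)$ and let $e$ be the last diagonal idempotent. The bimodule $A\otimes N$ has finite projective dimension on both sides. The description of the Gorenstein-projective modules over such a triangular matrix algebra (\cite{Zh}; see \cite[Lemma 4.7]{LZ}) says that $eZ\in\GP(A)$, and that $eZ\otimes Be\to Z$ is injective with cokernel in $\GP(A\otimes B')$. Projective $B'$-modules are projective over $B$, so induction gives the filtration.

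Choose a tilting object $\bigoplus T_v$ of $\per B$ such that the radical maps between its summands have the arrows $T_s\to T_t$ of $\Theta$ as a basis. Put
$$\cU:=\bigoplus_{s\text{ a source}}\cS\otimes T_s,\qquad\cV:=\bigoplus_{t\text{ a sink}}\cS\otimes T_t.$$
By \eqref{kunneth}, these are thick subcategories with $\Hom(\cV,\cU)=0$, and the category of maps $U\to V$ is $\rep(\Theta,\cS)$. By the filtration they generate $\sGP(\m)$. Lemma \ref{cone} gives the bijection.

Given a family of representations, represent $U$ and $V$ by Gorenstein-projective modules, and lift its map to $\Hom_\m(U,V)\otimes R$. By Lemma \ref{family} the cones form a family in $\GP(\m)$. This proves the assertion on wildness. If $A$ is CM-finite, then $\cU$ and $\cV$ have finitely many indecomposables. The formulas of Lemma \ref{cone} then show that only finitely many pairs $(U,V)$ occur for modules of dimension at most $d$. The last assertion follows from Drozd's theorem.
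\end{proof}

An {\it exceptional pair} $(E,F)$ in $\per B$ consists of objects with $\Hom^*(E,E)=k=\Hom^*(F,F)$ and $\Hom^*(F,E)=0$. Consider the following two conditions on $B$.
\begin{itemize}
\item[(K)] There is an exceptional pair $(E,F)$ in $\per B$ with $\dim\Hom^*(E,F)\ge2$.
\item[(C)] There are pairwise orthogonal primitive idempotents $e_i$, $i\in\Z/m\Z$, $m\ge1$, with sum $e$, and non-zero elements $z_i\in e_i(\rad B)e_{i+1}$ annihilated on both sides by $\rad(eBe)$.
\end{itemize}

\begin{prop}\label{realcycle}
If $B$ satisfies {\rm(K)} or {\rm(C)}, then $\m$ is not CM-finite. If moreover $g\ge3$, then $\m$ is CM-wild.
\end{prop}

\begin{proof}
Assume (K), and put $\cU:=\cS\otimes E$ and $\cV:=\cS\otimes F$. Choose two linearly independent homogeneous elements of $\Hom^*(E,F)$. By \eqref{kunneth} they identify the weighted representations of the Kronecker quiver, for suitable weights, with a full subcategory of the category of maps $U\to V$. The assertion follows from Proposition \ref{cycle} and Lemmas \ref{cone} and \ref{family}.

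Assume (C). Let $X=(X_j,f_j)_{j\in\Z}$ be a finitely supported representation over $\cS$ of the linearly oriented line. Represent the $f_j$ by module maps, and form the complex
$$Z(X):\qquad\cdots\longrightarrow X_j\otimes Be_j\xrightarrow{\ f_j\otimes z_j\ }X_{j+1}\otimes Be_{j+1}\longrightarrow\cdots,$$
with $X_j\otimes Be_j$ in degree $j$ and $z_j$ acting by right multiplication. It is an object of $\sGP(\m)$. We show how to recover from it the push-down $\pi X$ to the oriented $m$-cycle with all weights $1$. This push-down has the objects $\bigoplus_{j\equiv i}X_j[-j]$ and the maps $F_i:=\bigoplus_{j\equiv i}f_j[-j]$.

A right $B$-module $M$ defines an exact functor
$$\Psi_M:=M\otimes_B^{L}-:\ D_{sg}(\m)\longrightarrow D^-(A\text{-mod})/\per A,$$
whose target contains $\cS$ as a full subcategory. If $\Psi_S(Z)=0$ for all simple $S$, then the derived tensor product of $Z$ with each simple right $\m$-module is bounded, so $Z=0$ in $D_{sg}(\m)$.

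Put $Z:=Z(X)$. Then $\Psi_M(Z)$ is the complex with terms $X_j\otimes Me_j$ and differentials $f_j\otimes z_j$. For the top $S_i$ of $e_iB$ we get $\Psi_{S_i}(Z)=(\pi X)_i$. For all other simple modules we get zero.

Consider the exact sequence
$$0\longrightarrow z_iB\longrightarrow e_iB\longrightarrow M_i\longrightarrow0.$$
Since $z_iBe=kz_i$, the surjection $z_iB\to S_{i+1}$ induces an isomorphism on $Z$. The connecting morphism and the surjection $M_i\to S_i$ therefore give
$$\partial_i:\Psi_{M_i}(Z)\to\Psi_{S_{i+1}}(Z)[1],\qquad p_i:\Psi_{M_i}(Z)\to\Psi_{S_i}(Z).$$
Both are natural for all morphisms $\varphi:Z(X)\to Z(X')$ in $D_{sg}(\m)$. Since $\rad(eBe)z_j=0$, the only non-zero components of the differential of $\Psi_{e_iB}(Z)$ are $x\otimes e_i\mapsto f_j(x)\otimes z_i$ for $j\equiv i$. So $\Psi_{M_i}(Z)$ has zero differential, $p_i$ is a split epimorphism, and $\partial_i=F_ip_i$ up to a fixed sign. Naturality gives
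$$F'_i\,\Psi_{S_i}(\varphi)\,p_i=\Psi_{S_{i+1}}(\varphi)[1]\,F_i\,p_i,$$
and we may cancel $p_i$. Thus $\varphi$ induces a morphism $\pi X\to\pi X'$, compatibly with sums and composition.

Consequently $Z(X)\cong Z(X')$ implies $\pi X\cong\pi X'$. Suppose that $\pi X$ is indecomposable. Then $Z\ne0$, and an idempotent $\varphi$ of $Z$ induces $0$ or $1$ on $\pi X$. So all the $\Psi_S$ vanish on the image of $\varphi$ or on the image of $1-\varphi$, and this image is zero. Hence $Z$ is indecomposable. The assertion follows from Proposition \ref{cycle} and Lemma \ref{family}.
\end{proof}

\section{\bf Main result}

\begin{thm}\label{main}
Let $A$ and $B$ be finite-dimensional algebras over an algebraically closed field. Assume that $A$ is not CM-free, and that $B$ is connected and not simple. Put $\m=A\otimes B$ and $h=h(B)$, and put $g=g(A)$ when $A$ satisfies {\rm(F)}.

$(1)$ $\m$ is CM-finite if and only if $A$ is CM-finite and $1/g+1/h>1/2$.

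$(2)$ Suppose that $A$ satisfies {\rm(F)} and $g\ge3$. Then $\m$ is CM-tame if and only if $1/g+1/h=1/2$, and $\m$ is CM-wild if and only if $1/g+1/h<1/2$.
\end{thm}

\subsection{}
We first draw some consequences. If $A$ is self-injective, $Q$ is acyclic and $I$ is monomial, then $\GP(A\otimes kQ/I)={\rm mon}(Q,I,A)$ \cite[Corollary 4.4]{LZ}. Solving the inequalities gives the following list.

\begin{cor}
Let $A$ be a non-semisimple self-injective algebra, $Q$ a connected acyclic quiver with at least two vertices, and $I$ an admissible monomial ideal. The table lists the Dynkin quivers to which $kQ/I$ must be derived equivalent for ${\rm mon}(Q,I,A)$ to be of finite type and, when $g(A)\ge3$, of tame type.
$$\begin{array}{c|ccccc}
g(A)&2&3&4&5&6\\ \hline
\text{finite}&\text{all}&\bA_2,\bA_3,\bA_4&\bA_2&\bA_2&\text{none}\\
\text{tame}&&\bA_5,\bD_4&\bA_3&\text{none}&\bA_2
\end{array}$$
In all other cases with $g(A)\ge3$ the category is wild. For $A=k[x]/\langle x^n\rangle$ one has $g(A)=n$.
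\end{cor}

\begin{cor}
Let $A$ be a Gorenstein algebra which is not CM-finite. Then $A\otimes B$ is CM-wild for every non-semisimple $B$. In particular, the submodule category of every representation-infinite self-injective algebra is wild.
\end{cor}

\begin{proof}
By Lemma \ref{cover} we have $g(A)=\infty$. Apply Theorem \ref{main} to a non-simple block of $B$. For the last assertion take $B=k\bA_2$.
\end{proof}

\begin{cor}
Let $A$ and $B$ be connected algebras, neither of them CM-free. Then $A\otimes B$ is not CM-finite. If both are Gorenstein and at least one of $D_{sg}(A)$ and $D_{sg}(B)$ is not semisimple, then $A\otimes B$ is CM-wild.
\end{cor}

\begin{proof}
Both algebras have infinite global dimension, so $h(A)=h(B)=\infty$. For a Gorenstein algebra $\sGP=D_{sg}$ \cite{Bu}. Apply Theorem \ref{main}, exchanging $A$ and $B$ if necessary.
\end{proof}

For $(g,h)=(2,\infty)$ the two numbers do not decide between tame and wild. Indeed, for $A=k[x]/\langle x^2\rangle$ and $B=kQ$, the indecomposables of $\sGP(\m)$ correspond to the indecomposable $kQ$-modules \cite{RZ}. The following statement settles part of this case. Recall from \cite{BD} that $B$ is {\it derived wild} if there is a bounded complex $P^\bullet$ of bimodules $P^j\otimes k\langle x,y\rangle$, with $P^j$ projective and differentials vanishing modulo $\rad B$, such that $P^\bullet\otimes_{k\langle x,y\rangle}-$ preserves indecomposability and non-isomorphy.

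\begin{prop}
If $A$ is not CM-free and $B$ is derived wild, then $\m$ is CM-wild.
\end{prop}

\begin{proof}
Formula \eqref{kunneth} and Lemma \ref{family} do not use (F). Let $X\in\cS$ and $P,P'\in\per B$ be indecomposable. The finite-dimensional graded algebra $\Hom^*(P,P)$ is local. By \eqref{kunneth}, its radical gives a nilpotent ideal of $\End(X\otimes P)$ with quotient $\End(X)$. So $X\otimes P$ is indecomposable. If $P'$ is not a shift of $P$, all composites $X\otimes P\to X\otimes P'\to X\otimes P$ lie in this ideal, so $X\otimes P\not\cong X\otimes P'$.

The non-zero complexes obtained from $P^\bullet$ are minimal and occupy the same degrees. Hence none of them is a non-zero shift of another. Now apply Lemma \ref{family} to $X\otimes P^\bullet$.
\end{proof}

\subsection{}
It remains to show that Section 3 covers every algebra $B$.

\begin{lem}\label{alternative}
An algebra $B$ satisfying neither {\rm(K)} nor {\rm(C)} is derived equivalent to a disjoint union of Dynkin quivers.
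\end{lem}

\begin{proof}
{\bf Claim 1:} {\it If the quiver of $B$ has an oriented cycle, then {\rm(C)} holds.}

Choose vertex idempotents $e_i$, $i\in\Z/m\Z$, with $e_i(\rad B)e_{i+1}\ne0$ and $m$ minimal. They are distinct. Let $e$ be their sum. If $m=1$, take a non-zero element of the last non-zero power of $\rad(eBe)$. If $m\ge2$, minimality gives $e_i(\rad B)e_j=0$ for $j\ne i+1$. Then $\rad^2(eBe)=0$, and any non-zero elements $z_i\in e_i(\rad B)e_{i+1}$ will do.

\medskip
{\bf Claim 2:} {\it The path algebra of a non-Dynkin tree satisfies {\rm(K)}.}

Passing to a subtree, we may assume that the tree is Euclidean, with minimal imaginary root $\delta$. Changing the orientation preserves the derived category, so we may assume that the projective module $F$ at an extending vertex is simple. The indecomposable $E$ of class $\delta-[F]$ is supported on the Dynkin part. So $E$ is exceptional and $\Hom^*(F,E)=0$. Let $\chi$ be the Euler form. Since $\delta$ lies in the radical of the symmetrized form,
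$$\chi(E,F)=\chi(E,F)+\chi(F,E)=-2\chi(F,F)=-2.$$

\medskip
{\bf Claim 3:} {\it Let $\Delta$ be a Dynkin quiver, and let $M_1,M_2\in D^b(k\Delta)$ be indecomposable. There is an indecomposable $F$ with $\Hom^*(M_1,F)\ne0\ne\Hom^*(M_2,F)$.}

The linear forms $\ell_i=\chi(M_i,-)$ are non-zero. Let $W$ be the real span of the roots $\gamma$ with $\ell_1(\gamma)\ne0$. If a root $\gamma'$ with $\ell_1(\gamma')=0$ is not orthogonal to such a $\gamma$, then one of $\gamma\pm\gamma'$ is a root, and so $\gamma'\in W$. Thus every root lies in $W$ or is orthogonal to $W$. The root system is irreducible, so $W$ is the whole space. Hence some root is killed by neither $\ell_1$ nor $\ell_2$. It is the class of the required $F$.

\medskip
Now let $B$ satisfy neither condition. Its quiver is acyclic by Claim 1. We use induction on the number of vertices, the case of one vertex being trivial.

Let $E$ be a simple projective module, and let $\mathcal D\subseteq\per B$ be the thick subcategory generated by the other indecomposable projectives. Then $\Hom^*(\mathcal D,E)=0$. The endomorphism algebra of the sum of these projectives has an acyclic quiver and does not satisfy (K). By induction, $\mathcal D$ is a product of derived categories of Dynkin quivers. In particular $(E,F)$ is an exceptional pair for each indecomposable $F\in\mathcal D$, and so $\dim\Hom^*(E,F)\le1$.

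As $\mathcal D$ is generated by an exceptional sequence, its inclusion has a left adjoint. So there is $M\in\mathcal D$ with $\Hom(E,-)\cong\Hom(M,-)$ on $\mathcal D$. By Claim 3, the component of $M$ in each factor of $\mathcal D$ is zero or indecomposable. In each factor choose a section of the Auslander--Reiten quiver, passing through this component if it is non-zero. Their sum is a tilting object $T$ of $\mathcal D$. It has $M$ as a summand, and $\End(T)$ is the path algebra of a forest.

Then $E\oplus T$ is a tilting object of $\per B$. Its endomorphism algebra is the path algebra obtained by adding one vertex, joined by one arrow to each indecomposable summand of $M$. These summands lie in different trees, so the new quiver is again a forest. Its components are Dynkin by Claim 2.
\end{proof}

\subsection{\bf Proof of Theorem \ref{main}}
Suppose first that $A$ satisfies (F).

If $h<\infty$, combine Theorem \ref{dynkin} with Proposition \ref{realdynkin}. They show that $\m$ is CM-finite, CM-tame or CM-wild according as $1/g+1/h$ is greater than, equal to or less than $1/2$.

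If $h=\infty$, then $B$ satisfies (K) or (C) by Lemma \ref{alternative}. By Proposition \ref{realcycle}, $\m$ is not CM-finite, and it is CM-wild if $g\ge3$. In this case $1/g+1/h\le1/2$, with strict inequality exactly when $g\ge3$.

Since the three types exclude each other, this proves (2), and it proves (1) for algebras $A$ satisfying (F).

Finally let $A$ be arbitrary, and let $P$ be an indecomposable projective $B$-module. For indecomposable $X\in\GP(A)$, the Gorenstein-projective module $X\otimes P$ has the local endomorphism algebra $\End(X)\otimes\End(P)$. It determines $X$ by restriction to $A$. So if $\m$ is CM-finite, then $A$ is CM-finite. Thus each side of the equivalence in (1) implies (F), and (1) follows. \qed

\end{document}
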